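\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\E}{\mathcal E}
\newcommand{\la}{{\underline{\alpha}}}
\newcommand{\ua}{{\overline{\alpha}}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Intrinsic ultracontractivity on horn-shaped regions]
{A Short Proof of Intrinsic Ultracontractivity and Ground State Estimates for Jump Processes on Horn-shaped Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
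Chen, Kim and Wang determined when a symmetric jump process killed outside a horn-shaped region is intrinsically ultracontractive, and they estimated its ground state from both sides. Their processes have stable-like small jumps, and large jumps with polynomial, (sub- or super-) exponential or truncated tails. We give a short proof of these theorems. The ground state is compared with a local mean exit time through a one-step inequality and a weighted maximum argument. Intrinsic ultracontractivity then follows by iterating one elementary bound on the survival probability. The proof also shows that two hypotheses of the ground state estimates can be dropped.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

Let $(P^D_t)_{t\ge0}$ be the semigroup of a symmetric Markov process killed on leaving a domain $D\subset\R^d$, and let $p^D(t,x,y)$ be its density. If the semigroup is compact, its positive eigenfunction $\phi_1$ is called the ground state. Following Davies and Simon \cite{DS}, one calls the semigroup \emph{intrinsically ultracontractive} if each $t>0$ admits a constant $C_t$ with
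\[
p^D(t,x,y)\le C_t\,\phi_1(x)\phi_1(y),\qquad x,y\in D.
\]

For stable processes this property was studied by Kulczycki \cite{Ku} on bounded sets and by Kwa\'snicki \cite{Kw} on unbounded ones. The latter work rests on the uniform boundary Harnack inequality, which is not available for very light tails. Chen, Kim and Wang \cite{CKW} overcame this obstacle and obtained sharp results on horn-shaped regions for a wide class of non-local Dirichlet forms. They later found the full Dirichlet heat kernel estimates in the stable case \cite{CKW2}. The purpose of this paper is to give a short proof of the two main theorems of \cite{CKW}, for all values of the parameters.

\subsection{Basic setting}\label{ss:setting}
Let $d\ge2$. Fix a strictly increasing function $\Phi:(0,\infty)\to(0,\infty)$ such that, for some $0<\la\le\ua<2$,
\begin{equation}\label{e:Phi}
c\,(R/r)^{\la}\le \Phi(R)/\Phi(r)\le C\,(R/r)^{\ua},\qquad 0<r\le R.
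\end{equation}
Fix $\gamma\in[0,\infty]$ and a nondecreasing function $\chi$ which equals $1$ on $(0,1]$ and satisfies
\begin{equation}\label{e:chi}
c\exp(c\,r^\gamma)\le\chi(r)\le C\exp(C r^\gamma),\qquad r>1.
\end{equation}
We set $r^\infty:=0$ for $r\le1$, $r^\infty:=\infty$ for $r>1$, and $(\gamma-1)/\gamma:=1$ for $\gamma=\infty$. Thus $\gamma=\infty$ means that there are no jumps longer than $1$. Put
\[
\nu(r)=\frac1{r^d\Phi(r)},\qquad j(r)=\frac{\nu(r)}{\chi(r)},\qquad J(x,y)=\kappa(x,y)\,j(|x-y|),
\]
where $\kappa$ is symmetric, measurable, and bounded between two positive constants. Let $X$ be the Hunt process of the Dirichlet form
\[
\E(u,u)=\frac12\iint (u(x)-u(y))^2J(x,y)\,dx\,dy.
\]
The factor $\frac12$ and the normalization $\chi(1)=1$ only multiply the $\kappa$ of \cite{CKW} by a constant. Note that $j$ is nonincreasing and that, by \eqref{e:Phi},
\begin{equation}\label{e:tail}
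\int_{|h|\ge r}\nu(|h|)\,dh\simeq\int_{\R^d}\Big(1\wedge\frac{|h|^2}{r^2}\Big)\nu(|h|)\,dh\simeq\frac1{\Phi(r)},\qquad r>0.
\end{equation}

Write $\tau_U=\inf\{t\ge0:X_t\notin U\}$. We use three standard facts about $X$.

\begin{itemize}
\item[(F1)] The process is conservative and starts from every point. For each $t>0$ it has a bounded continuous transition density \cite{CK,CKK}. For a domain $D$, the function $p^D(t,\cdot,\cdot)$ is continuous and strictly positive on $D\times D$; see \cite[Section 1]{GKK} and \cite[Corollary 7]{CW}.

\item[(F2)] (L\'evy system, \cite[Appendix A]{CK}.) For a stopping time $\tau$ and a Borel function $F\ge0$ vanishing on the diagonal,
\[
\Ee^x\sum_{s\le\tau}F(X_{s-},X_s)=\Ee^x\int_0^\tau\!\!\int F(X_s,z)J(X_s,z)\,dz\,ds.
\]

\item[(F3)] $\Pp^x(\tau_{B(x,r)}\le t)\le Ct/\Phi(r)$ for all $x\in\R^d$, $t>0$ and $0<r\le1$.
\end{itemize}
For $\chi\equiv1$, (F3) is the usual consequence of the heat kernel bound \cite[Theorem 1.2]{CK}; see \cite[Section 2]{CC}. It carries over to every $\chi$ by Meyer's construction \cite{BBCK}. Indeed, the process with $\chi\equiv1$ arises from $X$ by adding jumps at a bounded rate, so the two agree on $[0,t]$ outside an event of probability at most $Ct$.

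\subsection{Main results for horn-shaped regions}
Write $x=(x_1,\tilde x)\in\R\times\R^{d-1}$. Let $f:(0,\infty)\to(0,\infty)$ be bounded and continuous, with $f(s)\to0$ as $s\to\infty$. From now on $D$ is the horn-shaped region
\[
D=\{x\in\R^d: x_1>0,\ |\tilde x|<f(x_1)\}.
\]
Its semigroup is always compact (Corollary \ref{c:compact}). Parts $(b)$ below, and only those, need the following regularity.
\begin{itemize}
\item[{\bf(R)}] \emph{The function $f$ has a Lipschitz derivative, and there is $\eta>\ua/2$ such that $|\kappa(x,x+h)-\kappa(x,x)|\le C|h|^\eta$ for $x\in\R^d$ and $|h|\le1$.}
\end{itemize}
Let $\delta_U(x)$ be the distance from $x$ to $U^c$, and put
\[
\Psi(x)=\Phi(\delta_D(x))^{1/2}\,\Phi(f(|x|))^{1/2}.
\]
We write $g\simeq h$ if $cg\le h\le Cg$, and $\phi_1\asymp\Psi e^{-g}$ if $c\Psi e^{-Cg}\le\phi_1\le C\Psi e^{-cg}$. The growth conditions on $f$ below concern large $s$.

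\begin{theorem}\label{T1}
\begin{itemize}
\item[(1)] Let $\gamma=0$ and $f(s)\simeq\Phi^{-1}(\log^{-\theta}s)$ with $\theta>0$.
\begin{itemize}
\item[$(a)$] $(P^D_t)_{t\ge0}$ is intrinsically ultracontractive if and only if $\theta>1$.
\item[$(b)$] Under {\bf(R)}, for $x\in D$ with $|x|$ large,
\[
\phi_1(x)\simeq\frac{\Psi(x)}{|x|^{d}\Phi(|x|)}.
\]
\end{itemize}
\item[(2)] Let $\gamma\in(0,\infty]$ and $f(s)\simeq\Phi^{-1}(s^{-\theta})$ with $\theta>0$.
\begin{itemize}
\item[$(a)$] $(P^D_t)_{t\ge0}$ is intrinsically ultracontractive if and only if $\theta>\gamma\wedge1$.
\item[$(b)$] Under {\bf(R)}, for $x\in D$ with $|x|$ large,
\[
\phi_1(x)\asymp\Psi(x)\exp\big(-|x|^{\gamma\wedge1}\log^{(\gamma-1)^+/\gamma}|x|\big).
\]
\end{itemize}
\end{itemize}
\end{theorem}

\begin{theorem}\label{T2}
Let $\gamma\in(1,\infty]$ and $c\exp(-Cs^\theta)\le f(s)\le C\exp(-cs^\theta)$ with $\theta>0$.
\begin{itemize}
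\item[$(a)$] $(P^D_t)_{t\ge0}$ is intrinsically ultracontractive.
\item[$(b)$] Under {\bf(R)}, for $x\in D$ with $|x|$ large,
\[
\phi_1(x)\asymp\Psi(x)\exp\big(-|x|^{1+(\theta\wedge\gamma)(\gamma-1)/\gamma}\big).
\]
For $\gamma=\infty$ the power of $|x|$ is $1+\theta$.
\end{itemize}
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{CKW}, in the numbering of the 2017 preprint. There the constants in $\asymp$ are placed inside the argument $|x|$; that form follows from ours. Parts $(b)$ are stated there under two more hypotheses, which we do not need. One is intrinsic ultracontractivity. The other is the condition (SD) that $\Phi\in C^1$ and that $-\nu'(r)/r$ is decreasing.

\subsection{Further comments}
The whole proof is organized around the local mean exit time
\[
\rho(x)=\Ee^x\tau_{D\cap B(x,1/8)},\qquad x\in D.
\]

\begin{itemize}
\item[(1)] \emph{The ground state.} We first show that $\phi_1$ is $\rho$ times an explicit decay factor, with no regularity of $f$ or $\kappa$. For stable processes such a factorization is due to Kwa\'snicki \cite{Kw}, and it has analogues for Schr\"odinger operators \cite{KK,KL}. Our lower bound uses a chain of jumps along the axis, as in \cite{CKW}. The upper bound in \cite{CKW} is deduced from intrinsic ultracontractivity, off-diagonal heat kernel bounds and, for $\gamma>1$, a long iteration over shells. Here it comes from looking at the supremum of $\phi_1$ divided by a weight.

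\item[(2)] \emph{Intrinsic ultracontractivity.} The intrinsic super Poincar\'e inequalities of \cite{CKW} are replaced by iterating an inequality of the form $P^D_t1\le\frac12+C\phi_1$. Summing survival times over sublevel sets is the idea behind the box arguments of Bass and Burdzy \cite{BB} and Aikawa \cite{A}; see also \cite{ABM}.

\item[(3)] \emph{The boundary.} Regularity enters only in the last step, $\rho\simeq\Psi$. In place of the Dirichlet heat kernel theory of \cite{GKK} used in \cite{CKW}, we need only Dynkin's formula and the mean exit times of a L\'evy process from balls and annuli \cite{BGR}. This is why (SD) disappears.
\end{itemize}
No result of \cite{CKW} is used. We do not treat its criteria for open sets other than horns.

Section \ref{s:exit} contains two exit time estimates and compactness. Section \ref{s:ground} compares $\phi_1$ with $\rho$. Parts $(a)$ of the theorems are proved in Section \ref{s:iu}, and parts $(b)$ in Section \ref{s:bdry}.

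\medskip
\noindent{\bf Notations.} The letters $c,C$ denote positive constants that may change at each occurrence. They may depend on $X$ and $f$, but not on points, radii or times. We put $e_1=(1,\tilde0)$ and $f^*(s)=\sup_{t\ge s}f(t)$. Functions on $D$ are extended by zero.

\section{Exit times and compactness of the Dirichlet semigroup}\label{s:exit}

\begin{lemma}\label{l:thin}
Let $0<r\le1/2$. Then $\Ee^x\tau_{B(x,r)}\ge c\Phi(r)$. If $U$ is open and $|\tilde y-\tilde z|\le r$ for all $y,z\in U$, then $\sup_y\Ee^y\tau_U\le C\Phi(r)$.
\end{lemma}
\begin{proof}
The first claim follows from (F3) with $t$ a small multiple of $\Phi(r)$. For the second, a jump with increment in $\{h:|\tilde h|>r,\ |h|<2r\}$ takes the process from $\overline U$ to $U^c$. So at most one such jump occurs in $[0,\tau_U]$. These jumps have rate at least $c/\Phi(r)$, and (F2) gives $1\ge c\,\Ee^y\tau_U/\Phi(r)$.
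\end{proof}

In particular, $\rho$ is bounded and tends to zero at infinity, with
\begin{equation}\label{e:rho}
\rho(x)\le C\Phi(f^*(x_1-1))\qquad\text{for large }|x|.
\end{equation}

For regular $\kappa$ the next estimate follows from Dynkin's formula \cite[Lemma 2.3]{GKK}. For measurable coefficients, an estimate of this kind was proved by Cao and Chen \cite[Section 3.1]{CC} with a box method. We include a direct proof.

\begin{lemma}\label{l:escape}
For $x\in D$ and $0<r\le1$,
\[
\Pp^x(\tau_{B(x,r)}<\tau_D)\le C\,\Ee^x\tau_{D\cap B(x,r)}/\Phi(r).
\]
\end{lemma}
\begin{proof}
Write $\tau_r=\tau_{B(x,r)}$, $q(r)=\Pp^x(\tau_r<\tau_D)$ and $m(r)=\Ee^x[\tau_r\wedge\tau_D]$. Let $r\le1/4$ and $t>0$. If $\tau_{4r}<\tau_D$, then one of the following happens:
\begin{itemize}
\item[(i)] $\tau_{4r}\wedge\tau_D>t$;
\item[(ii)] $X$ makes a jump of size at least $r$ at time $\tau_r\wedge\tau_D$;
\item[(iii)] $\tau_r<\tau_D$, $X_{\tau_r}\in B(x,2r)$, and $X$ leaves $B(X_{\tau_r},r)$ within a further time $t$.
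\end{itemize}
We bound (i) by Markov's inequality, (ii) by (F2) and \eqref{e:tail}, and (iii) by the strong Markov property and (F3). This gives
\[
q(4r)\le\frac{m(4r)}t+\frac{Cm(r)}{\Phi(r)}+\frac{Ct}{\Phi(r)}\,q(r).
\]
Take $t=\eps\Phi(r)$ with $\eps$ small and fixed, and multiply by $\Phi(4r)\le C\Phi(r)$. Since $m$ is nondecreasing, $b:=\Phi q$ satisfies
\[
b(4r)\le\tfrac12b(r)+Cm(4r).
\]
Hence $b(r)\le2^{-n}b(4^{-n}r)+2Cm(r)$ for $r\le1$ and all $n$. As $b\le\Phi(1)$, we may let $n\to\infty$.
\end{proof}

\begin{corollary}\label{c:compact}
There is a constant $K$ such that
\begin{equation}\label{e:surv}
P^D_t1\le K\rho/t\quad\text{on }D,\qquad 0<t\le1.
\end{equation}
Moreover, $P^D_t$ is compact on $L^2(D)$ for every $t>0$.
\end{corollary}
\begin{proof}
If $\tau_D>t$, then $\tau_{D\cap B(x,1/8)}>t$ or $\tau_{B(x,1/8)}<\tau_D$. So Markov's inequality and Lemma \ref{l:escape} give \eqref{e:surv}.

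For compactness it suffices to take $t\le1$. The operator $\I_{\{|x|\le R\}}P^D_t$ is Hilbert--Schmidt, since $p^D(2t,x,x)$ is bounded. The inequality $(P^D_tu)^2\le P^D_t1\cdot P^D_t(u^2)$ shows that the squared norm of $\I_{\{|x|>R\}}P^D_t$ is at most $\sup_{|x|>R}P^D_t1(x)$. This tends to zero as $R\to\infty$, by \eqref{e:surv} and \eqref{e:rho}.
\end{proof}

By (F1) and the Perron--Frobenius theorem \cite[Theorem XIII.43]{RS}, the ground state $\phi_1$ exists, is bounded and strictly positive on $D$, and satisfies $P^D_t\phi_1=e^{-\lambda t}\phi_1$ pointwise. Here $\lambda>0$, because a function of zero energy is constant on $\R^d$.

\section{Estimates of ground state by the mean exit time}\label{s:ground}

When $\gamma>0$, we assume in this section that
\begin{equation}\label{e:L}
\log(1/f(s))\simeq L(s)\qquad\text{for large }s,
\end{equation}
where $L:[0,\infty)\to[1,\infty)$ is nondecreasing and $L(2s)\le CL(s)$. This holds with $L(s)=\log(e+s)$ in Theorem \ref{T1}(2), by \eqref{e:Phi}, and with $L(s)=(1+s)^\theta$ in Theorem \ref{T2}. Define
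\[
\Lambda(r)=\begin{cases}\log(1+r),&\gamma=0,\\ r^\gamma,&0<\gamma\le1,\\ r^\gamma\wedge \big(rL(r)^{(\gamma-1)/\gamma}\big),&1<\gamma\le\infty.\end{cases}
\]
The function $\Lambda$ is nondecreasing, locally bounded and unbounded, and $\Lambda(2r)\le C\Lambda(r)$ for $r\ge2$.

\begin{theorem}\label{T:ground}
For all $x\in D$,
\begin{equation}\label{e:ground}
c\,\rho(x)e^{-C\Lambda(|x|)}\le\phi_1(x)\le C\rho(x)e^{-c\Lambda(|x|)}.
\end{equation}
If $\gamma=0$, then more precisely $\phi_1(x)\simeq\rho(x)\,\nu(1+|x|)$.
\end{theorem}

Both bounds come from the following one-step inequality. For bounded $g\ge0$ put
\[
Tg(x)=\sup_{B(x,1)}g+\int_{|z-x|\ge1}j(|z-x|/2)\,g(z)\,dz.
\]

\begin{lemma}\label{l:step}
For all $x\in D$,
\begin{equation}\label{e:step}
c\,\rho(x)\int_{|z-x|>1/8}j\big(|z-x|+\tfrac18\big)\phi_1(z)\,dz\le\phi_1(x)\le C\rho(x)\,T\phi_1(x).
\end{equation}
\end{lemma}
\begin{proof}
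Let $\tau=\tau_{D\cap B(x,1/8)}$. Since $\phi_1=\lambda\int_0^\infty P^D_t\phi_1\,dt$, the strong Markov property gives
\[
\phi_1(x)=\lambda\,\Ee^x\int_0^\tau\phi_1(X_t)\,dt+\Ee^x\phi_1(X_\tau).
\]
Keeping only the last term and applying (F2) yields the lower bound.

For the upper bound, the first term is at most $\lambda\rho(x)\sup_{B(x,1)}\phi_1$. If $X_\tau\in D$, then $\tau_{B(x,1/8)}<\tau_D$. So by Lemma \ref{l:escape} the event $\{|X_\tau-x|<1\}$ contributes at most $C\rho(x)\sup_{B(x,1)}\phi_1$ to the last term. By (F2), its complement contributes at most $C\rho(x)$ times the integral in $T\phi_1(x)$.
\end{proof}

It follows that $\phi_1\simeq\rho$ on each bounded subset of $D$. Indeed, $T\phi_1$ is bounded. In the other direction, the function
\[
x\mapsto\int_{1/8<|z-x|<1/2}\phi_1(z)\,dz
\]
is continuous, and it is positive on $\overline D$ because $D$ is connected and unbounded. It therefore remains to prove Theorem \ref{T:ground} for large $|x|$.

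\subsection{Upper bound estimates for ground state}

\begin{proof}[Proof of the upper bounds in Theorem \ref{T:ground}]
(i) Let $\gamma=0$ and $w(x)=\nu(1+|x|)$. The function $w$ is integrable, and $\nu(r)\le C\nu(2r)$. Since $|z|\vee|x-z|\ge|x|/2$, we get $w*w\le Cw$. Hence $T(w+\eps)\le C(w+\eps)$, uniformly in $\eps>0$.

Put $M_\eps=\sup\phi_1/(w+\eps)<\infty$. By \eqref{e:step},
\[
\phi_1\le C\rho\,M_\eps(w+\eps).
\]
Fix $R$ so that $C\rho\le1/2$ outside $B(0,R)$. Then $M_\eps$ equals the supremum over $B(0,R)$, so $M_\eps\le\|\phi_1\|_\infty/\nu(1+R)$. Letting $\eps\to0$ in the last display gives $\phi_1\le C\rho w$.

\smallskip
(ii) Let $\gamma>0$. By \eqref{e:step} and \eqref{e:chi}, there is $c_1>0$ such that
\begin{equation}\label{e:sup}
\phi_1(x)\le C\rho(x)\sup_z\phi_1(z)\exp\big(-c_1(|z-x|/2)^\gamma\big),\qquad x\in D.
\end{equation}
Let $R$ be large, and write $L=L(R)$ and $A=\Lambda(R)/R$. By \eqref{e:rho} and \eqref{e:L}, we have $\rho(x)\le e^{-c_2L}$ for $|x|\ge R/2$, with $c_2>0$ independent of $R$. The definition of $\Lambda$ gives
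\begin{equation}\label{e:young}
At\le L+t^\gamma,\qquad0\le t\le R.
\end{equation}
Indeed, $At=R^{\gamma-1}t\le t^\gamma$ if $\gamma\le1$, and $At\le L^{(\gamma-1)/\gamma}\,t\le L\vee t^\gamma$ if $\gamma>1$.

Take $\eps=(c_1/2)\wedge(c_2/4)$ and the weight $W(x)=\exp(-\eps A(|x|\wedge R))$. From \eqref{e:young} with $t=(|z-x|/2)\wedge R$,
\[
W(z)/W(x)\le e^{2\eps At}\le e^{2\eps L}\exp\big(c_1(|z-x|/2)^\gamma\big).
\]
Let $M=\sup\phi_1/W$, which is finite. For $|x|\ge R/2$, \eqref{e:sup} now gives
\[
\phi_1(x)/W(x)\le Ce^{-c_2L+2\eps L}M\le M/2,
\]
once $R$ is large. So $M$ equals the supremum over $B(0,R/2)$, and $M\le\|\phi_1\|_\infty e^{\eps\Lambda(R)/2}$. Therefore
\[
\phi_1(z)\le\|\phi_1\|_\infty\,e^{-\eps\Lambda(R)/2},\qquad|z|\ge R.
\]
Finally, apply \eqref{e:sup} with $|x|=2R$. For $|z|\ge R$ use the last bound. For $|z|<R$ use $(|z-x|/2)^\gamma\ge(R/2)^\gamma\ge\Lambda(R/2)$. Since $\Lambda(R/2)\ge c\Lambda(|x|)$, we obtain $\phi_1(x)\le C\rho(x)e^{-c\Lambda(|x|)}$.
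\end{proof}

\subsection{Lower bound estimates for ground state}

\begin{proof}[Proof of the lower bounds in Theorem \ref{T:ground}]
Let $R=|x|$ be large. Restricting the integral in \eqref{e:step} to $B(0,1)$ gives $\phi_1(x)\ge c\rho(x)j(2R)$. This is the required bound if $\gamma=0$, or if $\Lambda(R)=R^\gamma$.

In the remaining case $\gamma>1$. With $L=L(R)$ and $\ell=L^{1/\gamma}$ (so $\ell=1$ if $\gamma=\infty$), we have
\[
1\le\ell\le R,\qquad\Lambda(R)=RL/\ell,\qquad j(\ell)\ge e^{-CL}.
\]
Divide $[2,x_1]$ by points $2=t_0<\dots<t_n=x_1$ into equal steps of length between $\ell/4$ and $\ell/2$. Then $n\le4R/\ell$. Put $B_k=B(t_ke_1,1/16)$ and $m_k=\int_{B_k}\phi_1$. For $y\in B_{k+1}$ and $z\in B_k$ we have $1/8<|y-z|\le\ell-1/8$. So \eqref{e:step} gives
\begin{equation}\label{e:chain}
\phi_1(y)\ge e^{-CL}\rho(y)\,m_k,\qquad y\in B_{k+1}\cap D.
\end{equation}
Let $a=\frac1{16}\wedge\min_{[1,R+1]}f$, so that $a\ge e^{-CL}$ by \eqref{e:L}. Each set $B_k\cap D$ contains $B(t_ke_1,a)$. By Lemma \ref{l:thin}, $\rho\ge c\Phi(a)$ on $B(t_ke_1,a/2)$. Hence $\int_{B_k}\rho\ge e^{-CL}$, and integrating \eqref{e:chain} gives $m_{k+1}\ge e^{-CL}m_k$.

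The number $m_0>0$ does not depend on $x$, and $x\in B_n$ because $f(x_1)<1/16$. Using \eqref{e:chain} with $y=x$ for the last step, we conclude that
\[
\phi_1(x)\ge m_0\,\rho(x)e^{-CLn}\ge c\rho(x)e^{-C\Lambda(R)}.\qedhere
\]
\end{proof}

\section{Intrinsic ultracontractivity of Dirichlet semigroups}\label{s:iu}

We keep the assumptions and notation of Section \ref{s:ground}.

\subsection{A sufficient condition}

\begin{proposition}\label{p:suff}
If $\rho(x)\le C(1+\Lambda(|x|))^{-p}$ on $D$ for some $p>1$, then $(P^D_t)_{t\ge0}$ is intrinsically ultracontractive.
\end{proposition}
\begin{proof}
By the hypothesis, \eqref{e:ground} and the boundedness of $\rho$,
\[
\phi_1\ge c\rho\exp(-C\rho^{-1/p})\ge\exp(-C'\rho^{-1/p}).
\]
So $\rho\le C_0k^{-p}$ on the set $\{\phi_1<e^{-k/2}\}$, for some constant $C_0$ and all $k\ge1$. Put $t_k=2KC_0k^{-p}$, with $K$ from \eqref{e:surv}. Given $t\in(0,1]$, choose $m$ with $\sum_{k\ge m}t_k\le t$. For $k\ge m$,
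\begin{equation}\label{e:half}
P^D_{t_k}1\le\tfrac12+e^{k/2}\phi_1\qquad\text{on }D.
\end{equation}
This follows from \eqref{e:surv} where $\phi_1<e^{-k/2}$, and it is trivial elsewhere.

Apply $P^D_{t_m},P^D_{t_{m+1}},\dots$ in turn to the function $1$, using \eqref{e:half} and $P^D_s\phi_1\le\phi_1$ each time. For all $n>m$ we get
\[
P^D_t1\le P^D_{t_m+\dots+t_{n-1}}1\le2^{m-n}+\sum_{k=m}^{n-1}2^{m-k}e^{k/2}\,\phi_1.
\]
Since $e^{1/2}<2$, letting $n\to\infty$ gives $P^D_t1\le C_t\phi_1$. This extends to $t>1$, as $P^D_t1$ is nonincreasing in $t$. The usual three-step argument finishes the proof: by the semigroup property and (F1),
\[
p^D(3t,x,y)\le\|p^D(t,\cdot,\cdot)\|_\infty\,P^D_t1(x)\,P^D_t1(y)\le C'_t\,\phi_1(x)\phi_1(y).\qedhere
\]
\end{proof}

\subsection{A necessary condition}
As in \cite{Kw,CKW}, we compare survival in a distant ball with the decay of $\phi_1$. Put $a_R=\min_{|s-R|\le1}f(s)$.

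\begin{proposition}\label{p:nec}
If $1/\Phi(a_R)\le C\Lambda(R)$ for large $R$, then $(P^D_t)_{t\ge0}$ is not intrinsically ultracontractive.
\end{proposition}
\begin{proof}
For large $R$ the ball $B=B(Re_1,a_R)$ lies in $D$. Rescaling a fixed bump function gives $0\le u\in C_c^\infty(B)$ with $\|u\|_2=1$ and, by \eqref{e:tail},
\[
\E(u,u)\le C/\Phi(a_R)\le C\Lambda(R).
\]
Jensen's inequality for the spectral measure of $u$ gives $\langle P^D_tu,u\rangle\ge e^{-t\E(u,u)}$. If the semigroup were intrinsically ultracontractive, \eqref{e:ground} would therefore yield
\[
e^{-Ct\Lambda(R)}\le\langle P^D_tu,u\rangle\le C_t\langle u,\phi_1\rangle^2\le C_t\int_B\phi_1^2\le C'_t\,e^{-c\Lambda(R)},
\]
with $c$ and $C$ independent of $t$ and $R$. For $t<c/C$ this fails as $R\to\infty$.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{T1}$(1)(a)$, \ref{T1}$(2)(a)$ and \ref{T2}$(a)$]
Recall \eqref{e:rho}. For large $R$, the four cases are as follows.
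\[
\begin{array}{l|c|c}
&\Phi(f^*(R-1))\text{ and }\Phi(a_R)&\Lambda(R)\\ \hline
\text{Theorem \ref{T1}(1)}&\simeq\log^{-\theta}R&\simeq\log R\\
\text{Theorem \ref{T1}(2)},\ \gamma\le1&\simeq R^{-\theta}&=R^\gamma\\
\text{Theorem \ref{T1}(2)},\ \gamma>1&\simeq R^{-\theta}&\simeq R\log^{(\gamma-1)/\gamma}R\\
\text{Theorem \ref{T2}}&\le Ce^{-cR^\theta}&\simeq R^{1+(\theta\wedge\gamma)(\gamma-1)/\gamma}
\end{array}
\]
In the first three rows, Proposition \ref{p:suff} applies if $\theta>1$, $\theta>\gamma$ and $\theta>1$, respectively. Otherwise Proposition \ref{p:nec} applies. In the last row, Proposition \ref{p:suff} always applies.
\end{proof}

\section{Two-sided estimates for ground state near the boundary}\label{s:bdry}

Assume {\bf(R)} throughout this section. It remains to identify $\rho$.

\begin{theorem}\label{T:rho}
For $x\in D$ with $|x|$ large, $\rho(x)\simeq\Psi(x)$.
\end{theorem}

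\begin{proof}[Proofs of Theorems \ref{T1}$(1)(b)$, \ref{T1}$(2)(b)$ and \ref{T2}$(b)$]
Insert Theorem \ref{T:rho} into Theorem \ref{T:ground}. For $\gamma=0$ use $\nu(1+|x|)\simeq\nu(|x|)$. For $\gamma>0$ read off $\Lambda$ from the table above.
\end{proof}

\subsection{Balls and annuli}
By a \emph{model set of size $r$} we mean a ball $B(w,r)$ or an annulus $\{r<|y-w|<8r\}$. Let $Z$ be the symmetric pure jump L\'evy process with L\'evy measure $\nu(|h|)\,dh$. We quote two results.

\begin{itemize}
\item[(F4)] (Bogdan, Grzywny and Ryznar \cite[Theorems 4.1 and 4.6]{BGR}.) Uniformly over model sets $U$ of size $r\le1$ and points $x\in U$, the mean exit time of $Z$ from $U$, started at $x$, is comparable to $\Phi(\delta_U(x))^{1/2}\Phi(r)^{1/2}$.

\item[(F5)] (Dynkin's formula, \cite[Lemma 2.2]{GKK}.) If $g\in C_c^2(\R^d)$ and $\tau$ is a stopping time with $\Ee^x\tau<\infty$, then $\Ee^xg(X_\tau)-g(x)=\Ee^x\int_0^\tau\mathcal Lg(X_t)\,dt$, where
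\[
\mathcal Lg(x)=\mathrm{p.v.}\int(g(x+h)-g(x))J(x,x+h)\,dh.
\]
The same holds for $Z$ and its generator $\mathcal A$.
\end{itemize}
The hypotheses behind (F4) are met. The process $Z$ is isotropic unimodal, and $U$ is $C^{1,1}$ at scale $r$ with diameter at most $16r$. By \eqref{e:tail} and \cite[Proposition 2.4]{BGR}, the renewal function $V$ of that paper satisfies $V^2\simeq\Phi$, so that $V(r)^2\int_{|h|\ge r}\nu(|h|)\,dh\simeq1$. The same proposition shows that the characteristic exponent has global weak scaling, which gives condition (H) there by \cite[Lemma 7.3]{BGR}.

We transfer (F4) to $X$ by freezing the coefficient $\kappa$, as is done for smooth functions in \cite[Section 2]{GKK}. The translation argument below is a quantitative form of the one in \cite[Lemma 2.9]{BGR}.

\begin{lemma}\label{l:model}
There is $r_0>0$ such that, uniformly over model sets $U$ of size $r\le r_0$ and points $x\in U$,
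\[
\Ee^x\tau_U\simeq\Phi(\delta_U(x))^{1/2}\Phi(r)^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $u$ be the mean exit time of $Z$ from $U$, so that $u=0$ off $U$. By (F4) it suffices to show $\Ee^x\tau_U\simeq u(x)$. Start $Z$ at $0$, and let $\sigma$ be the first time at which $x+Z$ or $x+h+Z$ is outside $U$. The strong Markov property gives
\[
u(x+h)-u(x)=\Ee\big[u(x+h+Z_\sigma)-u(x+Z_\sigma)\big].
\]
Both points on the right are within distance $|h|$ of $U^c$. So by (F4),
\begin{equation}\label{e:mod}
|u(x+h)-u(x)|\le C\Phi(r)^{1/2}\Phi(|h|)^{1/2},\qquad x,h\in\R^d.
\end{equation}

Let $u_\eps\in C_c^\infty(\R^d)$ be the convolution of $u$ with a mollifier supported in $B(0,\eps)$. It also satisfies \eqref{e:mod}. We claim that $\mathcal Au_\eps=-1$ on $U_\eps=\{\delta_U>\eps\}$. Let $x\in U_\eps$, and let $\sigma_s$ be the exit time of $Z$ from $B(0,s)$, where $s<\delta_U(x)-\eps$. Then $u(y)=\Ee\sigma_s+\Ee u(y+Z_{\sigma_s})$ for $y\in B(x,\eps)$. Averaging gives the same identity for $u_\eps$ at $x$. Dynkin's formula and the continuity of $\mathcal Au_\eps$ prove the claim as $s\to0$.

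By {\bf(R)}, we have $|J(x,x+h)-\kappa(x,x)\nu(|h|)|\le C(|h|^\eta\wedge1)\nu(|h|)$. Together with \eqref{e:mod}, this gives
\[
|\mathcal Lu_\eps(x)-\kappa(x,x)\mathcal Au_\eps(x)|\le C\Phi(r)^{1/2}\int_0^\infty\frac{s^\eta\wedge1}{s\,\Phi(s)^{1/2}}\,ds.
\]
The integral is finite, since $\eta>\ua/2$ and $\la>0$. Thus for small $r_0$ we have $-\mathcal Lu_\eps\simeq1$ on $U_\eps$, uniformly in $\eps$ and $r\le r_0$. As $\Ee^x\tau_U<\infty$ by Lemma \ref{l:thin}, (F5) gives
\[
\Ee^x\tau_{U_\eps}\simeq u_\eps(x)-\Ee^xu_\eps(X_{\tau_{U_\eps}}).
\]
Let $\eps\to0$. By \eqref{e:mod}, $u_\eps\to u$ uniformly and $\sup_{U_\eps^c}u_\eps\to0$. By quasi-left-continuity, $\tau_{U_\eps}\uparrow\tau_U$ almost surely. The lemma follows.
\end{proof}

\subsection{The horn}

\begin{proof}[Proof of Theorem \ref{T:rho}]
Let $|x|$ be large, and put $a=f(x_1)$ and $\delta=\delta_D(x)\le a$. Taylor's formula applied to $f(x_1\pm\sqrt a)>0$ gives Glaeser's inequality $|f'(x_1)|\le C\sqrt a$. Hence
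\begin{equation}\label{e:gl}
|f(x_1+h)-a|\le C(\sqrt a\,|h|+h^2),\qquad|h|\le1.
\end{equation}
Since $0\le|x|-x_1\le a$, it follows that $f(|x|)\simeq a$. So we must show that $\rho(x)\simeq\Phi(\delta)^{1/2}\Phi(a)^{1/2}$.

Let $z\in\partial D$ be a nearest point to $x$. By \eqref{e:gl}, $f(z_1)>a/2$. Since $f'$ is Lipschitz and $a$ is small, the graph of $f$ has a tangent disc of radius $a/2$ on each side at $(z_1,f(z_1))$, and both centres lie above the axis. The map $y\mapsto(y_1,|\tilde y|)$ is $1$-Lipschitz. So these discs give balls $B_-\subset D$ and $B_+\subset D^c$ of radius $a/2$, tangent at $z$. The point $x$ lies on their common normal.

\smallskip
\emph{Lower bound.} Take $U=B_-$ if $\delta\le a/2$, and $U=B(x,a/2)$ otherwise. In both cases $U\subset D\cap B(x,1/8)$ and $\delta_U(x)\ge\delta/2$. By Lemma \ref{l:model},
\[
\rho(x)\ge\Ee^x\tau_U\ge c\,\Phi(\delta)^{1/2}\Phi(a)^{1/2}.
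\]

\emph{Upper bound.} Put $m(r)=\Ee^x\tau_{D\cap B(x,r)}$. The set $D\cap B(x,2a)$ lies in the model annulus $U$ of size $a/2$ surrounding $B_+$, and $\delta_U(x)\le\delta$. By Lemma \ref{l:model},
\[
m(2a)\le C\,\Phi(\delta)^{1/2}\Phi(a)^{1/2}.
\]
It remains to pass from radius $2a$ to radius $1/8$. Let $a\le r\le1/16$. By \eqref{e:gl}, we have $|\tilde y|\le C(a+r^2)$ on $D\cap B(x,2r)$. So by Lemma \ref{l:thin} the mean exit time from this set is at most $C\Phi(a+r^2)$, from any starting point. The strong Markov property, Lemma \ref{l:escape} and \eqref{e:Phi} give
\begin{align*}
m(2r)&\le m(r)+C\Phi(a+r^2)\,\Pp^x(\tau_{B(x,r)}<\tau_D)\\
&\le m(r)\big(1+C(a/r+r)^{\la}\big).
\end{align*}
The sum of $(a/r+r)^\la$ over dyadic $r\in[a,1/16]$ is bounded independently of $a$. Multiplying these inequalities gives $\rho(x)=m(1/8)\le Cm(2a)$, which completes the proof.
\end{proof}

\end{document}
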